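\documentclass[11pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\title{Products in Habiro cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\newenvironment{xmps}[1][Examples]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{rmk}[1][Remark]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{rmks}[1][Remarks]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Hab}{\mathcal H}
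\newcommand{\Cech}{\check{\mathrm C}}
\newcommand{\dd}{\mathrm d}
\newcommand{\OmH}{\widetilde\Omega}
\newcommand{\Fil}{\mathrm{Fil}}

\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We show that the $q$-de Rham cohomology of smooth schemes over $\Z$ descends to the Habiro ring as a functorial $\mathbb E_\infty$-algebra that satisfies the K\"unneth formula. We also show that such a descent cannot treat all roots of unity alike: an $\mathbb E_\infty$-structure on a $q$-Hodge complex of a scheme forces the Frobenius of its reduction modulo $p$ to lift modulo $p^2$. In particular, Wagner's Habiro cohomology of a projective curve of positive genus has no such structure. Together, these results give an exact criterion for a set of orders, defined in terms of prime divisors, to be the Hodge locus of a multiplicative descent.

\medskip

\tableofcontents

\section*{Introduction}
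\addcontentsline{toc}{section}{Introduction}

A $q$-difference operator is written in a coordinate, but the cohomology that it computes often does not depend on this coordinate. When $q$ is close to $1$ and denominators are allowed, the reason is confluence: Le Stum and Quir\'os show in \cite{LQ17} that twisted and usual differential operators of a given radius form the same ring. Their comparison of cohomologies leaves out the roots of unity, and this is where new cohomology appears. The ring that sees all roots of unity at once is the Habiro ring \cite{Hab04}
\[
\Hab := \varprojlim_n \Z[q]/(q;q)_n, \qquad (q;q)_n := (1-q)\cdots(1-q^n).
\]

Much is now known in this direction. Scholze conjectured in \cite{Sch17} that the $q$-de Rham complex of a smooth $\Z$-algebra $R$ is a functorial $\mathbb E_\infty$-algebra $q\Omega_R$ over $\Z[[q-1]]$. Bhatt and Scholze proved it after $p$-adic completion \cite{BS22}, and the global case is in appendix A of \cite{Wag25}. Garoufalidis, Scholze, Wheeler and Zagier attached a Habiro ring to each number field \cite{GSWZ24}, and Scholze asked whether $q$-de Rham cohomology has a version over $\Hab$. In \cite{Wag25}, Wagner constructs one for smooth schemes on which the primes up to the relative dimension are invertible. It is built from the \emph{$q$-Hodge complex}, and it gives Hodge cohomology at all roots of unity. The question of products is left open there. Wagner's method requires inverting more and more primes as more coherence is asked for, and he expects that there is no $\mathbb E_\infty$-structure, and therefore no approach by stacks. He had also shown that the $q$-Hodge complex cannot be made functorial, compatibly with its cohomology, in all dimensions at once (theorem 5.1 of \cite{Wag24}). This says nothing about a given scheme at a large prime.

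We first prove that Wagner's expectation is correct. The obstruction is geometric, it is present at every prime, and it already occurs for a single curve (theorem \ref{obstruction} and corollary \ref{curves}):

\begin{thm*}
If a $q$-Hodge complex of a smooth $\Z$-scheme $X$ is a sheaf of $\mathbb E_\infty$-algebras whose product induces the exterior product of forms, then $X_{\F_p}$ lifts to $\Z/p^2$ together with its Frobenius, for every prime $p$. This never happens when $X$ is a smooth projective curve of positive genus over $\Z[1/N]$.
\end{thm*}

One could conclude that products are lost over the Habiro ring. They are not. The obstruction only arises when one asks for Hodge cohomology at two roots of unity of orders $e$ and $ep$, with $p \nmid e$. If we ask for Hodge cohomology at the orders that belong to a set $S$, and for de Rham cohomology at the other ones, then it is the \emph{only} obstruction (definition \ref{defdescent} and theorem \ref{descent}):

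\begin{thm*}
Let $S$ be a set of integers $d>1$ that contains the primes, and such that the condition $d \in S$ depends only on the prime divisors of $d$. The functor $q\Omega$ has an $\mathbb E_\infty$-descent of type $S$ to the Habiro ring if and only if $S$ contains no pair $\{e,ep\}$ with $p$ prime and $p \nmid e$. In this case, there exists such a descent that satisfies the K\"unneth formula and gives back the Habiro rings of number fields.
\end{thm*}

For example, $S$ may be the set of integers with an odd number of distinct prime divisors. We thus obtain an answer to Scholze's question which is a symmetric monoidal functor on all smooth $\Z$-algebras. By the first theorem, it has to differ from Wagner's. We do not prove that a descent of a given type is unique, and we do not prove a converse to the first theorem.

Our gluing procedure follows the pattern of \cite{GSWZ24} and \cite{Wag25}, with different local pieces. Proposition \ref{frobtw} is an explicit form of the known relation between the Nygaard and the Hodge filtrations (\cite{BS22}, \cite{LL20}); we prove it with the confluence formula. Lemma \ref{kudo} is a variant of Kudo's transgression theorem (see \cite{May70}). Steenrod operations were related to the obstruction to lifting Frobenius, for a different purpose, by Petrov \cite{Pet23}.

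We work in derived $\infty$-categories, where an \emph{algebra} is an $\mathbb E_\infty$-algebra. Cosimplicial commutative rings and commutative differential graded rings provide examples. Tensor products and completions of complexes are derived, and $M/f$ is the cone of multiplication by $f$. We write $\widehat M_p$ for the $p$-adic completion, $\Phi_d$ for the cyclotomic polynomial, $\Z[\zeta_d] := \Z[q]/\Phi_d$ and $A[\zeta_d] := A \otimes \Z[\zeta_d]$. Whenever a prime $p$ divides an integer $d$, the letters $e$ and $k$ are defined by
\[
d = ep^k, \qquad p \nmid e.
\]

In the whole article, $R$ denotes a smooth $\Z$-algebra and $\Omega_R$ its de Rham complex.

\section{Twisted calculus}

This section fixes the notations and provides the tool that removes the coordinates.

\subsection{Roots of unity}

The completion of $\Z[1/d][q]$ along $\Phi_d$ is
\[
\Lambda_d = \Z[1/d,\zeta_d][[h]], \qquad h = q^d-1.
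\]
We write $h_d$ for $h$ when several orders are involved. If $M$ is an $h$-complete complex of $\Z[[h]]$-modules, we denote by $M_d$ the $h$-completion of $M \otimes_{\Z[[h]]} \Lambda_d$. If $p \mid d$ and $N$ is a $\Phi_e$-complete complex of $\Lambda_e$-modules, we denote by $N_{p,d}$ the $\Phi_d$-completion of $\widehat N_p[1/p]$. The map $N \to N_{p,d}$ is the $p$-adic re-expansion from $\zeta_e$ to $\zeta_d$.

A complex $M$ is \emph{Habiro complete} if $M \simeq \varprojlim M/(q;q)_n$. This property is stable under limits, and it holds if $M$ is $\Phi_d$-complete for some $d$. A Habiro complete complex that vanishes modulo each $\Phi_d$ is zero.

\subsection{Twisted derivations}

A \emph{framed algebra} is an \'etale algebra $P$ over some $\Z[x_1,\dots,x_n]$. There is then a unique automorphism $\sigma_i$ of the $\Z[[h]]$-algebra $P[[h]]$ that is trivial modulo $h$, multiplies $x_i$ by $1+h$ and fixes the other coordinates. The \emph{twisted derivations} $\partial_{\sigma_i} := (\sigma_i-1)/hx_i$ commute with each other. Their Koszul complex, with basis $\dd x_1,\dots,\dd x_n$ in degree one, is the \emph{twisted de Rham complex}. We use the same name for any ring to which they extend. After tensoring the coefficients with $\Q$, we have the confluence formula of \cite{LQ17}:
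\begin{equation}\label{confl}
\partial_{\sigma_i} = u_i \partial_i, \qquad u_i := \sum_{j=0}^\infty \frac{(hx_i)^j}{(j+1)!}\,\partial_i^j .
\end{equation}
The operator $u_i$ is invertible and commutes with $u_j$ and $\partial_j$ for $j \neq i$. If we apply $\prod_{i \in J} u_i$ to the coefficient of $\dd x_J$, we therefore obtain an isomorphism from the usual de Rham complex to the twisted one. It is the identity in degree zero.

We denote by $\varphi$ the lifting of Frobenius to $\widehat P_p$ such that $\varphi(x_i) = x_i^p$. It extends to $\widehat P_p[[h]]$ by $\varphi(h) = h[p]$, where
\[
[p] := \frac{(1+h)^p-1}{h}.
\]
Note that $[p] \equiv p \bmod h$ and $[p] \equiv h^{p-1} \bmod p$.

\subsection{Presentations}

A \emph{presentation} of $R$ is a surjection $P \to R$ from a framed algebra. Its kernel is always denoted by $I$. A morphism of presentations is a commutative square that sends coordinates to coordinates. We call it an \emph{inclusion} if it induces the identity of $R$ and is injective on the set of coordinates. The tensor powers $P^{\otimes \bullet+1}$ form a cosimplicial presentation whose coface maps are inclusions.

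If $M$ is a functor from presentations to commutative rings, we set
\[
\Cech_M(R) := \varinjlim_{\Sigma} M(\Z[\Sigma]^{\otimes \bullet+1}),
\]
where $\Sigma$ runs through the finite sets of generators of $R$, and $\Z[\Sigma]$ is the polynomial ring. This is a cosimplicial ring, functorial in $R$.

\begin{lem}\label{cech}
Let $M = M^0, M^1, \dots$ be functors from presentations to abelian groups. Assume that the groups $K^i(P) := M^i(P) \otimes \bigwedge^i \left(\bigoplus_j \Z\,\dd x_j\right)$ form a complex which is functorial for inclusions, and that inclusions induce quasi-isomorphisms. Then $\Cech_M(R) \simeq K(P)$ for any presentation $P$ of $R$. This identification is compatible with any morphism of such complexes that is functorial for inclusions and is a morphism of functors in degree zero.
\end{lem}

\begin{proof}
We follow \cite{BdJ11}. Consider the double complex $K(P^{\otimes \bullet+1})$. For $i>0$, the cosimplicial group $K^i(P^{\otimes\bullet+1})$ is homotopic to zero, because this holds for the cosimplicial group spanned by the $\dd x_j$. The total complex is therefore quasi-isomorphic to $M(P^{\otimes\bullet+1})$. On the other hand, all coface maps are quasi-isomorphisms, and the category of nonempty finite ordered sets and increasing injections is weakly contractible. Hence the total complex is also quasi-isomorphic to $K(P)$. Finally, any two presentations are included in their tensor product.
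\end{proof}

\section{Twisted principal parts}

We let $P \to R$ be a presentation. We attach several rings to it and we assemble their cohomologies.

Let $D$ be the divided power envelope of $I$, with its divided power filtration. By the Poincar\'e lemma (\S 6 of \cite{BO78}), the de Rham complex of $\widehat D_p$ is quasi-isomorphic to $\widehat\Omega_{R,p}$, and the $j$-th graded piece of the de Rham complex of $D$ is quasi-isomorphic to $\Omega^j_R[-j]$.

We let $\lambda$ be one of the symbols $\Q$, $\Q_p$, $\mathbb A$. For a torsion free abelian group $G$, we denote by $G_\lambda$ the group
\[
G \otimes \Q, \qquad \widehat G_p[1/p], \qquad \Big(\prod_p \widehat G_p\Big) \otimes \Q
\]
respectively. These functors are exact. We introduce the filtered ring
\[
B_\lambda := \varprojlim_m (D/\Fil^m)_\lambda = \varprojlim_m (P/I^m)_\lambda,
\]
as well as
\[
\widetilde B_\lambda := \Big\{ \sum_{j \gg -\infty} b_jh^j \in B_\lambda((h)), \quad b_{-j} \in \Fil^j B_\lambda \ \text{for all}\ j>0 \Big\}.
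\]
The de Rham complex of $\widetilde B_\lambda$, usual or twisted, is taken with coefficients in $h^{-i}\widetilde B_\lambda$ in degree $i$. Finally, we denote by $\OmH_R$ the differential graded ring with terms $h^{-i}\Omega^i_R[[h]]$ and the usual differential, and by $\OmH_{R,\lambda}$ its analog built from the groups $\Omega^i_{R,\lambda}$. Thus $\OmH_R/h$ is the Hodge algebra $\bigoplus \Omega^i_R[-i]$, and the Bockstein operator of $h$ is $\dd$.

\begin{lem}\label{rational}
Lemma \ref{cech} applies to the usual and to the twisted de Rham complexes of $B_\lambda[[h]]$ and of $\widetilde B_\lambda$. There are functorial equivalences of algebras
\[
\Cech_{\widehat D_p}(R) \simeq \widehat \Omega_{R,p}, \qquad
\Cech_{B_\lambda[[h]]}(R) \simeq \Omega_{R,\lambda}[[h]], \qquad
\Cech_{\widetilde B_\lambda}(R) \simeq \OmH_{R,\lambda}.
\]
\end{lem}

\begin{proof}
By the Poincar\'e lemma, applied to each power of $h$, the usual de Rham complexes are quasi-isomorphic to the right hand sides. In this case, the double complex of lemma \ref{cech} is a cosimplicial differential graded ring, functorial for all morphisms. It maps to both sides, which gives the equivalences of algebras. The twisted complexes are isomorphic to the usual ones by \eqref{confl}. Indeed, the coefficient of $h^j$ in $u_i^{\pm1}$ is a differential operator of order at most $j$, so that these operators preserve $\widetilde B_\lambda$.
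\end{proof}

We will use the \emph{$q$-divided power envelope} $D_{p,\sigma}$ of Bhatt and Scholze (lemmas 16.10 and 16.21 of \cite{BS22}). It is the universal $(p,h)$-complete $\delta$-algebra over $\widehat P_p[[h]]$, without $[p]$-torsion, in which $\varphi(I)$ is divisible by $[p]$. It is flat over $\Z_p[[h]]$, we have $D_{p,\sigma}/h = \widehat D_p$, and the $\sigma_i$ and $\partial_{\sigma_i}$ extend to it. Its twisted de Rham complex reduces modulo $h$ to the de Rham complex of $\widehat D_p$, so that lemma \ref{cech} applies to it.

\begin{lem}\label{denom}
Let $m(j) := \sum_{l \geq 0} \lfloor j/(p^l(p-1)) \rfloor$. There is a functorial morphism of $\widehat P_p[[h]]$-algebras
\[
D_{p,\sigma} \longrightarrow A := \prod_{j \geq 0} p^{-m(j)} \widehat D_p\, h^j \subset \widehat D_p[1/p][[h]]
\]
that commutes with the $\sigma_i$ and induces the identity of $\widehat D_p$ on constant terms.
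\end{lem}

\begin{proof}
We have $m(i)+m(j) \leq m(i+j)$, and $pm(j) < m(pj)$ for $j>0$. Thus $A$ is a $p$-complete ring, and the $p$-th power of a series without constant term lies in $pA$. Since $m(p-1)=1$, the element $[p]/p$ is a unit of $A$. It follows that $\varphi$ also sends a series without constant term into $pA$. Now $\widehat D_p$ is a $\delta$-ring in which $\varphi(I)$ is divisible by $p$ (corollary 2.39 of \cite{BS22}). Hence $A$ is a $\delta$-ring in which $\varphi(I)$ is divisible by $[p]$, and the universal property gives the morphism. The elements of $D_{p,\sigma}/h^n$ that have a nonzero integer multiple in the image of $\widehat P_p[h]$ are dense. The last two assertions may therefore be checked on $\widehat P_p[h]$, where they are clear.
\end{proof}

Let $\Pi$ be a set of primes, and put
\[
D_\Pi := \prod_{p \in \Pi} D_{p,\sigma} \times \prod_{p \notin \Pi} \widehat D_p[[h]].
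\]
For fixed $j$, we have $m(j)=0$ as soon as $p>j+1$. Lemma \ref{denom} therefore provides a functorial morphism of rings $D_\Pi \to B_{\mathbb A}[[h]]$.

\begin{dfn}
The \emph{de Rham algebra twisted at $\Pi$} is the homotopy fiber product
\[
q\Omega^\Pi_R := \Cech_{D_\Pi}(R) \times_{\Cech_{B_{\mathbb A}[[h]]}(R)} \Cech_{B_\Q[[h]]}(R).
\]
We write $q\Omega_R$ when $\Pi$ is the set of all primes.
\end{dfn}

\begin{prop}\label{qdr}
The algebra $q\Omega^\Pi_R$ is $h$-complete, it maps to $\Omega_{R,\Q}[[h]]$, and $q\Omega^\Pi_R/h \simeq \Omega_R$. Its $p$-adic completion is $\Cech_{D_{p,\sigma}}(R)$ if $p \in \Pi$ and $\widehat\Omega_{R,p}[[h]]$ if $p \notin \Pi$. When $R$ is framed, $q\Omega_R$ is computed by the twisted de Rham complex of $R[[h]]$.
\end{prop}

\begin{proof}
For a torsion free abelian group $G$, the sequence
\[
0 \to G \to G_\Q \oplus \prod_p \widehat G_p \to G_{\mathbb A} \to 0
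\]
is exact. We apply it to the terms of $\Omega_R$, and use lemma \ref{rational} for the reduction modulo $h$, and lemma \ref{cech} with $P=R$ for the last assertion. For the $p$-adic completion, note that $p$ is invertible in all the factors but one.
\end{proof}

Thus $q\Omega_R$ is the global $q$-de Rham complex, glued from its completions as in appendix A of \cite{Wag25}.

\section{Frobenius}

We let $p$ be a prime divisor of $d = ep^k$. We compute the re-expansion at $\zeta_d$ of the above algebras, once they are placed at $\zeta_e$. It is of Hodge type if the algebra is twisted at $p$, and of de Rham type otherwise.

\begin{prop}\label{frobtw}
If $N = (q\Omega^\Pi_R)_e$ with $p \in \Pi$, then there exists a functorial equivalence of $\Lambda_d$-algebras
\[
\psi : (\OmH_{R,\Q_p})_d \overset\simeq\longrightarrow N_{p,d}.
\]
When $R$ is framed, it is induced by a morphism of twisted de Rham complexes that sends $f \in R$ to $\varphi^k(f)$.
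\end{prop}

\begin{proof}
Let $T := ((D_{p,\sigma})_e)_{p,d}$. In this ring, $h_e$ is a unit, and $h_d$ is a nonzero divisor that generates the same ideal as $\Phi_d$. Lemma \ref{cech} applies to its twisted de Rham complex, and $N_{p,d} \simeq \Cech_T(R)$.

The ideal $I$ is sent by $\varphi^k$ to multiples of
\[
\varphi^{k-1}([p]) = \frac{q^d-1}{q^{d/p}-1},
\]
hence into $h_dT$. Therefore $\varphi^k : \widehat P_p \to T$ extends by continuity and $\Lambda_d$-linearity to $(B_{\Q_p}[[h]])_d$, and then to a functorial morphism of rings
\[
\psi : \widetilde B_{\Q_p}[\zeta_d] \to T.
\]
On the source, $h$ stands for $h_d$ and $\sigma_i(x_i) = q^dx_i$. On the target, $\sigma_i(x_i) = q^ex_i$. Since $\psi(x_i) = x_i^{p^k}$, the maps $\sigma_i\psi$ and $\psi\sigma_i$ agree on the coordinates. On $P$, they both factor through the $h_e$-complete ring $(\widehat P_p[[h]])_e$, and they agree modulo $h_e$ there. Since the framing is \'etale, they are equal. It follows that $\psi$ extends to the twisted de Rham complexes by
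\[
\dd x_i \longmapsto \frac{h_d}{h_e}\,x_i^{p^k-1}\,\dd x_i .
\]

With lemma \ref{rational}, we obtain the morphism of algebras of the statement. Both sides satisfy Zariski descent. In order to show that it is an equivalence, we may therefore assume that $R$ is framed and, by lemma \ref{cech}, take $P=R$. The ring $\widehat R_p$ is free over $\varphi^k(\widehat R_p)$ on the monomials $x^a$ with $0 \leq a_i < p^k$. Thus $\psi$ is injective, and the twisted de Rham complex of $T$ is graded by $(\Z/p^k)^n$, if $\dd x_i$ is given the same degree as $x_i$. The part of degree zero is the image of $\psi$. If $a_i \neq 0$, then $\sigma_i$ acts on the coefficients of degree $a_i$ in $x_i$ as $\zeta_d^{ea_i}$ modulo $\Phi_d$. This is a root of unity different from $1$, and $p$ is invertible, so that $\sigma_i-1$ is bijective on these coefficients. The part of degree $a$ of the complex is then the cone of an isomorphism, up to a shift, and it is acyclic.
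\end{proof}

\begin{prop}\label{frobus}
If $N = (q\Omega^\Pi_R)_e$ with $p \notin \Pi$, or if $N = (\OmH_R)_e$, then there exists a functorial equivalence of $\Lambda_d$-algebras
\[
\psi : (\Omega_{R,\Q_p}[[h]])_d \overset\simeq\longrightarrow N_{p,d}
\]
which is induced by $\varphi^k$ when $R$ is framed.
\end{prop}

\begin{proof}
In both cases, $N_{p,d}$ is canonically equivalent to the left hand side: we use proposition \ref{qdr} in the first case, and the fact that $h_e$ becomes a unit in the second one. We compose this equivalence with the $k$-th power of the crystalline Frobenius, which is the endomorphism of the algebra $\Cech_{\widehat D_p}(R)$ induced by $\varphi$. The latter becomes an equivalence after inverting $p$ (theorem 8.20 of \cite{BO78}).
\end{proof}

\section{Gluing}

We assume given, for each $d \geq 1$, a $\Phi_d$-complete $\Lambda_d$-algebra $N^{(d)}$ and, for each prime $p \mid d$, a morphism of $\Lambda_d$-algebras $\psi_{p,d} : N^{(d)} \to (N^{(e)})_{p,d}$.

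\begin{dfn}
The $\Hab$-algebra \emph{glued} from these data is the homotopy equalizer
\[
E := \mathrm{eq}\Big( \prod_d N^{(d)} \rightrightarrows \prod_{d}\prod_{p \mid d} (N^{(e)})_{p,d} \Big)
\]
of the maps $\psi_{p,d}$ and of the re-expansion maps.
\end{dfn}

\begin{prop}\label{glue}
The algebra $E$ is Habiro complete, and $E/\Phi_d$ is the homotopy fiber product of
\begin{equation}\label{square}
N^{(d)}/\Phi_d \longrightarrow \prod_{p \mid d} \big(\widehat N^{(e)}_p/\Phi_d\big)[1/p] \longleftarrow \prod_{p \mid d} \widehat N^{(e)}_p/\Phi_d .
\end{equation}
In particular, the projections induce equivalences
\[
(E/\Phi_d)[1/d] \simeq N^{(d)}/\Phi_d \qquad \text{and} \qquad E/(p,\Phi_e) \simeq N^{(e)}/(p,\Phi_e),
\]
and the $(q-1)$-completion of $E$ is $N^{(1)}$.
\end{prop}

\begin{proof}
Each factor is Habiro complete, and reduction modulo $\Phi_d$ commutes with limits. For $d' \neq d$, the resultant of $\Phi_d$ and $\Phi_{d'}$ is $\pm1$, unless $d/d'$ is a positive or negative power of a prime $p$, in which case it is a power of $p$ up to sign. Hence $\Phi_d$ is invertible in $\Lambda_{d'}$, except when $d'=d$ or when $d'=e$ for some $p \mid d$. It is also invertible in every factor of the second product with $d' \neq d$. Finally, $N^{(e)}/\Phi_d$ is $p$-complete, since $\Phi_e(\zeta_d)$ and $p$ generate ideals with the same radical in $\Z[\zeta_d]$. This gives \eqref{square}.

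After inverting $d$, the right hand arrow is an equivalence. Modulo $p$, only the factor $\widehat N^{(e)}_p/\Phi_d$ remains, and we extend scalars along $\F_p[\zeta_d] \to \F_p[\zeta_e]$. The last assertion follows from the case $d=1$.
\end{proof}

\section{Power operations}

We fix a prime $p$. We will use the Steenrod operation $\mathrm P^0$ (that is, $\mathrm{Sq}^0$ if $p=2$) on the cohomology of an $\F_p$-algebra $A$, for which we refer to \cite{May70}. It is natural, additive and of degree zero. If $A$ has no cohomology in negative degrees, then the Cartan formula reduces to
\begin{equation}\label{cartan}
\mathrm P^0(f\omega) = f^p\,\mathrm P^0(\omega) \qquad \text{for } f \in H^0(A).
\end{equation}
If $M$ is a complex of $\F_p[h]$-modules, we denote by $\beta_j : H^0(M/h^j) \to H^1(M/h)$ the connecting map.

\begin{lem}\label{kudo}
There exists $c \in \F_p$ with the following property. If $M$ is an $\F_p[h]$-algebra and $f \in H^0(M/h)$, then $f^p$ has a lifting $\tau(f) \in H^0(M/h^p)$ such that
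\[
\beta_p(\tau(f)) = c\,\mathrm P^0(\beta_1 f).
\]
\end{lem}

\begin{proof}
Let $V$ be the complex of free $\F_p[h]$-modules with generators $a$ in degree $0$ and $b$ in degree $1$, and differential $a \mapsto hb$. The class $f$ is a morphism $V \to M$, which sends $a$ to $f$ and $b$ to $\beta_1f$ modulo $h$. The algebra structure extends it to the complex $W$ of homotopy orbits of $\mathfrak S_p$ acting on $V^{\otimes p}$. We compute in $W$.

If we sort the tensors by the number of letters $b$, we get $W = \bigoplus_{j=0}^p W_j[h]$ with differential $\delta_0 + h\delta_1$. Here $(W_j,\delta_0)$ is a complex of $\F_p$-vector spaces and $\delta_1(W_j) \subset W_{j+1}$. For $0<j<p$, the order of $\mathfrak S_{p-j} \times \mathfrak S_j$ is prime to $p$. Since $b$ has odd degree, it follows that the cohomology of $W_1$ is spanned by $a^{p-1}b$, and that $W_j$ is acyclic for $1<j<p$.

Let $w_0 := a^{\otimes p}$. The class of $\delta_1w_0$ is $pa^{p-1}b = 0$. We can therefore solve the equations $\delta_0w_j = -\delta_1w_{j-1}$ successively for $0<j<p$. The differential of $w := \sum_{j<p} h^jw_j$ is $h^p\delta_1w_{p-1}$, and $\delta_1w_{p-1}$ is a cocycle of degree one in $W_p$. The group $H^1(W_p) = H_{p-1}(\mathfrak S_p, \mathrm{sign})$ is one dimensional, and it is spanned by the class that defines $\mathrm P^0(b)$. We take for $\tau(f)$ the image of $w$.
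\end{proof}

\section{Obstruction}

We still fix a prime $p$, as well as an integer $e$ prime to $p$ and a smooth $\Z$-scheme $X$. We set $\mathcal O := \Z_p[\zeta_e]$ and $\kappa := \F_p[\zeta_e]$, which is a product of finite fields. The completion of $\Z[q]$ along $(p,\Phi_e)$ is $\mathcal O[[h]]$ with $h = q^e-1$. In this ring, $\Phi_{ep}$ and $[p]$ generate the same ideal.

\begin{dfn}\label{defhodge}
A \emph{$q$-Hodge complex at $p$} on $X$ is a presheaf $C$ of $(p,h)$-complete complexes of $\mathcal O[[h]]$-modules on the affine open subsets $U = \mathrm{Spec}(R)$ of $X$, together with isomorphisms
\begin{equation}\label{hodge}
H^i(C(U)/h) \simeq \widehat\Omega^i_{R,p}[\zeta_e]
\end{equation}
compatible with restriction, such that:
\begin{enumerate}
\item the Bockstein operator of $h$ corresponds to $\dd$;
\item $X$ is covered by framed affine open subsets $U$ on which each $x_i^p \in H^0(C(U)/(p,h))$ lifts to $H^0(C(U)/[p])$.
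\end{enumerate}
It is \emph{multiplicative} if $C$ is a presheaf of $\mathcal O[[h]]$-algebras and \eqref{hodge} respects products.
\end{dfn}

\begin{xmps}
\begin{enumerate}
\item If $R$ is framed, we may take the twisted de Rham complex with terms $h^{-i}\widehat\Omega^i_{R,p}[[h]]$, and $e=1$. Condition 2 holds because $\partial_{\sigma_i}(x_i^p) = [p]x_i^{p-1}$.
\item Let $\mathrm{fil}^\bullet$ be any $q$-Hodge filtration on $X$ in the sense of \cite{Wag25}. The associated $q$-Hodge complex is the completed direct limit of
\[
\mathrm{fil}^0 \overset h\longrightarrow \mathrm{fil}^1 \overset h\longrightarrow \cdots .
\]
Modulo $h$, its cohomology with the Bockstein operator is the de Rham complex. Its $p$-adic completion $C$ receives a morphism from the completion of $\mathrm{fil}^0$, which is that of $q\Omega$. Modulo $h$, this morphism factors through the projection of the de Rham complex onto the functions. Since $x_i^p$ is already a cocycle of $q\Omega/[p]$, condition 2 holds. Thus $C$ is a $q$-Hodge complex at $p$. This applies to the completion along $(p,q-1)$ of Wagner's Habiro--Hodge complex.
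\end{enumerate}
\end{xmps}

Recall that $X_{\F_p}$ is said to be \emph{Frobenius liftable} if it has a flat lifting to $\Z/p^2$ to which its Frobenius extends. Denote by $Z^1$ and $B^1$ the sheaves of closed and exact forms. By the appendix of \cite{MS87}, $X_{\F_p}$ is Frobenius liftable exactly when the sequence of modules
\begin{equation}\label{cartier}
0 \to \mathrm{Fr}_*B^1 \to \mathrm{Fr}_*Z^1 \to \Omega^1 \to 0
\end{equation}
defined by the Cartier operator is split.

\begin{thm}[Obstruction]\label{obstruction}
If there exists a multiplicative $q$-Hodge complex at $p$ on $X$, then $X_{\F_p}$ is Frobenius liftable.
\end{thm}

\begin{proof}
Let $C$ be such a complex and $M := C/p$. The cohomology of $M/h$ is the algebra of differential forms on $X_\kappa$. With $c$ as in lemma \ref{kudo}, we obtain an additive endomorphism
\[
F := c\,\mathrm P^0
\]
of the sheaf $\Omega^1_{X_\kappa}$, and \eqref{cartan} gives $F(f\omega) = f^pF(\omega)$. Let $U = \mathrm{Spec}(R)$ be as in condition 2 and let $x$ be one of its coordinates. We will show that
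\begin{equation}\label{key}
F(\dd x) \equiv x^{p-1}\dd x \quad \text{modulo exact forms}.
\end{equation}
It will follow that $F(\sum f_i\,\dd x_i) \equiv \sum f_i^px_i^{p-1}\dd x_i$. Thus $F$ takes closed values and splits \eqref{cartier} over $\kappa$. The class of this extension is compatible with the faithfully flat \'etale base change $\F_p \to \kappa$, so that it also vanishes over $\F_p$.

The groups \eqref{hodge} are completions of projective $\mathcal O$-modules. We may therefore represent $C(U)$ by a minimal complex: its terms are the modules $\widehat\Omega^i_{R,p}[\zeta_e][[h]]$, and its differential is $h\nabla$ with $\nabla \equiv \dd \bmod h$. We write $g_0$ for the constant term of a cochain $g$.

\emph{The class of $\beta_p(g)$ modulo exact forms depends only on $g_0$.} Let $g$ be a cochain of degree zero of $M(U)$ with $h\nabla g \equiv 0 \bmod h^p$, and assume that $g = h^jy$ with $0<j<p$. If $j=p-1$, then $\beta_p(g) = \dd y_0$ is exact. If $j<p-1$, then $\dd y_0=0$, and therefore $y_0 = f^p$ for some function $f$. We may then subtract from $g$ the product of $h^j$ with a representative of $\tau(f)$. This increases $j$ and does not change $\beta_p(g)$. Our assertion follows.

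\emph{Two liftings of $x^p$.} By condition 2, there are cochains $g$ and $g'$ of $C(U)$ such that $h\nabla g = [p]g'$ and $g_0 = x^p+pr$ for some function $r$. Reducing modulo $h$, we get $pg'_0=0$. Hence $g' = hg''$ and $\nabla g = [p]g''$. Reducing modulo $h$ again, we get $\dd g_0 = pg_0''$, so that
\[
g''_0 = x^{p-1}\dd x + \dd r.
\]
Modulo $p$, we have $h\nabla g = h^pg''$. Thus $g$ defines a lifting of $x^p$ to $H^0(M(U)/h^p)$ with $\beta_p(g) = x^{p-1}\dd x+\dd r$. Lemma \ref{kudo} provides another lifting $\tau(x)$, with $\beta_p(\tau(x)) = F(\dd x)$. By the previous paragraph, this proves \eqref{key}.
\end{proof}

\begin{cor}\label{curves}
Let $X$ be smooth and projective over $\Z[1/N]$, with geometrically connected fibers.
\begin{enumerate}
\item If $X$ has a multiplicative $q$-Hodge complex at $p \nmid N$, then $H^i(X_{\F_p},\Omega^j \otimes L) = 0$ for all $i>0$, all $j$ and all ample line bundles $L$.
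\item If $X$ is a curve of genus at least two, then it has no multiplicative $q$-Hodge complex at any $p \nmid N$.
\item If $X$ is a curve of genus one, then there are infinitely many primes at which it has no multiplicative $q$-Hodge complex.
\end{enumerate}
In the last two cases, the Habiro--Hodge complex of $X$ is not a sheaf of $\mathbb E_\infty$-algebras over $\Hab$ for any product that induces the exterior product modulo $q-1$.
\end{cor}

\begin{proof}
The first assertion is Bott vanishing for Frobenius liftable varieties \cite{BTLM97}. For a curve, a splitting of \eqref{cartier} gives a nonzero morphism $(\Omega^1)^{\otimes p} \to \Omega^1$, which is impossible in genus at least two. It also shows that the Cartier operator is surjective on global forms, so that a curve of genus one has to be ordinary. But the Jacobian of $X_\Q$ has infinitely many supersingular primes \cite{Elk87}. The last assertion follows from the second example above.
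\end{proof}

\begin{rmk}
The direct image of the structure sheaf of a stack is a sheaf of $\mathbb E_\infty$-algebras. The corollary therefore also excludes a description of the Habiro--Hodge complex of these curves, with its exterior product, as such a direct image, whatever the value of $N$.
\end{rmk}

\section{Descent}

We let $S$ be a set of integers $d>1$ that contains the primes, and such that the condition $d \in S$ depends only on the set of prime divisors of $d$. The presence of the prime powers is dictated by proposition \ref{frobtw} with $e=1$.

\begin{dfn}\label{defdescent}
An \emph{$\mathbb E_\infty$-descent of type $S$} of $q\Omega$ is a functor $E$ from smooth $\Z$-algebras to Habiro complete $\Hab$-algebras, endowed with the following functorial identifications:
\begin{enumerate}
\item an equivalence of algebras between the $(q-1)$-completion of $E(R)$ and $q\Omega_R$;
\item for $d \notin S$, an equivalence of algebras $(E(R)/\Phi_d)[1/d] \simeq \Omega_R[1/d,\zeta_d]$;
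\item for $d \in S$, an isomorphism of graded algebras $H^*(E(R)/\Phi_d)[1/d] \simeq \Omega^*_R[1/d,\zeta_d]$ under which the Bockstein operator of $q^d-1$ corresponds to $\dd$.
\end{enumerate}
We require the following \emph{Frobenius congruence}: if $R$ is framed, $d \in S$ and $p \mid d$, then any $f \in R$ comes from a class in $H^0(E(R)/\Phi_d)$ whose image in
\[
H^0(E(R)/(p,\Phi_e)) \subset R \otimes \F_p[\zeta_e]
\]
is $f^{p^k}$.
\end{dfn}

The inclusion is provided by the identification at $e$. The Frobenius congruence is the rule that distinguishes the Habiro ring of a number field from a mere extension of scalars.

\begin{thm}[Descent]\label{descent}
The following are equivalent:
\begin{enumerate}
\item[(i)] there exists an $\mathbb E_\infty$-descent of type $S$ of $q\Omega$;
\item[(ii)] $S$ contains no pair $\{e,ep\}$ with $p$ prime and $p \nmid e$.
\end{enumerate}
When they hold, there exists such a descent $E$ with the following properties.
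\begin{enumerate}
\item[(a)] The Habiro completion of $E(R) \otimes_\Hab E(R')$ is $E(R \otimes R')$, and $E(\Z) = \Hab$.
\item[(b)] The functor $E$ satisfies Zariski descent. If $X$ is smooth and proper over $\Z[1/N]$, then the $\Z[1/N]$-modules $H^i(X,E/(q;q)_n)$ are finitely generated.
\item[(c)] If $R$ is \'etale over $\Z$, then $E(R)$ is the Habiro ring of $R$: it is the ring of families $(f_d)_d$ in $\prod_d (R[[h]])_d$ such that, for all $p \mid d$, the re-expansion of $f_e$ at $\zeta_d$ is $\varphi^k(f_d)$, where $\varphi$ acts on $\widehat R_p$ only.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), and that $e$ and $ep$ both belong to $S$ with $p \nmid e$. Let $X$ be a smooth projective curve of genus at least two over some $\Z[1/N]$ with $p \nmid N$, for example a Fermat curve. The completion of $E$ along $(p,\Phi_e)$ defines a presheaf of $\Z_p[\zeta_e][[h]]$-algebras on $X$. The identification at $e$ gives \eqref{hodge} and condition 1 of definition \ref{defhodge}. The Frobenius congruence at $ep$ gives condition 2. This contradicts corollary \ref{curves}.

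\emph{Construction.} Assume (ii). For $d \notin S$, let $\Pi(d)$ be the set of primes $p$ such that $dp \in S$. We set
\[
N^{(d)} := (\OmH_R)_d \quad \text{if } d \in S, \qquad N^{(d)} := (q\Omega^{\Pi(d)}_R)_d \quad \text{if } d \notin S.
\]
Let $p \mid d$. If $d \in S$, then $ep \in S$, so that $e \notin S$ by (ii), and $p \in \Pi(e)$. We then use proposition \ref{frobtw} to define
\[
\psi_{p,d} : N^{(d)} \to (\OmH_{R,\Q_p})_d \simeq (N^{(e)})_{p,d}.
\]
If $d \notin S$, then $ep \notin S$, so that either $e \in S$, or $e \notin S$ and $p \notin \Pi(e)$. We then use propositions \ref{qdr} and \ref{frobus} to define
\[
\psi_{p,d} : N^{(d)} \to (\Omega_{R,\Q}[[h]])_d \to (\Omega_{R,\Q_p}[[h]])_d \simeq (N^{(e)})_{p,d}.
\]
We let $E(R)$ be the algebra glued from these data. It is functorial in $R$. Since $\Pi(1)$ is the set of all primes, the three identifications of definition \ref{defdescent} follow from propositions \ref{glue} and \ref{qdr}.

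Let $R$ be framed, $f \in R$, $d \in S$ and $p \mid d$. We saw in the proof of proposition \ref{frobtw} that $\sigma_i\psi = \psi\sigma_i$, so that $\varphi^k(f) \in (\widehat R_p[[h]])_e$ is fixed by the $\sigma_i$ modulo $h_d$. Its twisted derivatives are therefore divisible by $h_d/h_e$, hence by $\Phi_d$, and it defines a class in $H^0(\widehat N^{(e)}_p/\Phi_d)$. By \eqref{square}, the class of $f$ and these classes for all $p \mid d$ come from a single class in $H^0(E(R)/\Phi_d)$. Since $\varphi^k(f) \equiv f^{p^k} \bmod p$, the Frobenius congruence holds. This proves (i).

\emph{Property (a).} It is sufficient to show that the cone of the K\"unneth morphism vanishes modulo each $\Phi_d$. This may be checked after inverting $d$ and modulo each prime $p \mid d$. Since the kernel of $\F_p[\zeta_d] \to \F_p[\zeta_e]$ is nilpotent, we may reduce further modulo $\Phi_e$ in the second case. By proposition \ref{glue}, we are left with the K\"unneth formula for the de Rham complex or for the Hodge algebra, which is clear. The same argument applies to the morphism $\Hab \to E(\Z)$.

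\emph{Property (b).} Each $N^{(d)}$ satisfies descent for finite affine covers, because it is $h$-complete and this holds modulo $h$. The operations that produce $E$ are exact, so that the same is true for $E$. Assume that $X$ is smooth and proper over $\Z[1/N]$. It is sufficient to consider $E/\Phi_d$. The complex $G := R\Gamma(X,N^{(d)}/\Phi_d)$ is perfect over $\Z[1/Nd]$. For $p \mid d$, the complex $G_p := R\Gamma(X,\widehat N^{(e)}_p/\Phi_d)$ is perfect over $\Z_p$, and it vanishes if $p \mid N$. If $p \nmid N$, then $\psi_{p,d}$ induces an equivalence $G \otimes \Q_p \simeq G_p[1/p]$. This follows from propositions \ref{frobtw} and \ref{frobus}, since the groups $H^i(X,\Omega^j)$ are finitely generated. Thus \eqref{square} describes $R\Gamma(X,E/\Phi_d)$ as the gluing of perfect complexes along equivalences, and it is perfect over $\Z[1/N]$.

\emph{Property (c).} If $R$ is \'etale, then $N^{(d)} = (R[[h]])_d$ for all $d$, and $\psi_{p,d}$ is given by $\varphi^k$. Hence $H^0(E(R))$ is the ring of the statement. Since $\varphi$ is an automorphism of $\widehat R_p$, the images of the two arrows in \eqref{square} span the middle term. Therefore each $E(R)/\Phi_d$ is concentrated in degree zero. So is each $E(R)/(q;q)_n$, the transition maps are surjective, and $E(R)$ is concentrated in degree zero.
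\end{proof}

\begin{cor}
The $q$-de Rham cohomology of smooth $\Z$-algebras is the $(q-1)$-completion of a symmetric monoidal functor with values in Habiro complete complexes, which sends an \'etale $\Z$-algebra to its Habiro ring. $\quad\Box$
\end{cor}

\begin{rmks}
\begin{enumerate}
\item The proof that (i) implies (ii) uses neither the K\"unneth formula nor the hypothesis that $S$ is defined by prime divisors. It only involves the affine open subsets of one curve.
\item Some schemes do have a multiplicative $q$-Hodge complex. For a torus, the complex of the first example after definition \ref{defhodge} computes the cohomology of the group $\Z^n$ acting through the $\sigma_i$, and it is therefore an algebra. Pridham \cite{Pri19} shows more generally how to build such algebras from liftings of Frobenius. Theorem \ref{obstruction} says that a lifting is necessary, at least modulo $p^2$.
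\end{enumerate}
\end{rmks}

\begin{xmps}
\begin{enumerate}
\item The smallest possible $S$ is the set of prime powers. In this case, $\Pi(d)$ is empty for every $d>1$ outside $S$, and twisted derivations only occur in the piece $N^{(1)}$.
\item Let $S$ be the set of integers with an odd number of distinct prime divisors. Then $N^{(d)}$ is the $q^d$-de Rham complex for $d = 1, 6, 10, 12, \dots$, and it is the Rees complex of the Hodge filtration for $d = 2,3,4,5,7,\dots,30,\dots$. This set is maximal among those that satisfy (ii): if $d>1$ is not in $S$ and $p \nmid d$, then $dp \in S$.
\item The set of all integers $d>1$ contains $2$ and $6$. There is therefore no $\mathbb E_\infty$-descent of $q\Omega$ that is of Hodge type at all nontrivial roots of unity.
\end{enumerate}
\end{xmps}

\end{document}
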